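# Reducing measurement error exponentially with adaptivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noisy measuring device can be improved by using it $N$ times, either in parallel or adaptively. Byrne, Linden and Skrzypczyk showed that, when a qubit is measured, the ratio of the best parallel error to the best adaptive error can reach $N/3$, for a device that changes with $N$. We show that, when a qudit is measured, the ratio grows exponentially in $N$ for a fixed device, even if the parallel circuit prepares arbitrary entangled states. This holds in all sufficiently large input dimensions for every non-trivial POVM with positive definite elements, and hence for almost every device. The asymptotic rates also separate for every rank-one POVM that cannot measure a qubit perfectly. For the trine and the qubit SIC-POVM they separate in every dimension $d\ge3$, which answers both of the asymptotic questions those authors left open.

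## I. Introduction

A detector that sometimes gives the wrong answer need not limit the accuracy of a measurement. The state to be measured can be spread over many systems, each of which is fed to the detector [1]. Linden and Skrzypczyk showed that this makes the error exponentially small for any non-trivial detector [2]. Their circuits are *non-adaptive*: all the systems are prepared before any outcome is seen. An *adaptive* circuit may use earlier outcomes to decide what to prepare next.

For a qubit input, the benefit of adaptivity is limited. Hirche, Hayashi, Bagan and Calsamiglia [3], building on Hayashi [4], found an advantage with three uses of a detector, but proved that the exponential rate of the error cannot be improved. Byrne, Linden and Skrzypczyk [5] found an advantage for almost every two-outcome qubit measurement. They also showed that the ratio of the two optimal errors is unbounded: it is at least $N/3$ for a device with error probabilities $2^{-N}$ and $2^{-N^2}$. For $d$-dimensional inputs they computed the adaptive rates of the trine and the qubit SIC-POVM, and asked whether non-adaptive circuits fall short of these rates for some $d>2$.

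When the POVM elements commute, this is a classical coding problem with $d$ messages. Shannon, Gallager and Berlekamp determined the zero-rate exponent without feedback [6], and Berlekamp showed that feedback improves it for the binary symmetric channel [7]. A related separation is known in controlled sensing [8]. The classical limits on non-adaptive codes come from comparing codewords letter by letter. This fails for entangled states, because measuring some sites changes the states of the others, much as feed-forward would.

We show that entanglement nevertheless cannot replace feed-forward. There are three results.

1. For every non-trivial POVM with positive definite elements, the adaptive advantage is exponential in $N$ once $d$ is large enough (Theorem 6).
2. For every POVM with singular elements that cannot measure a qubit perfectly, the adaptive and non-adaptive rates differ once $d$ is large enough (Theorem 5).
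3. For the trine and the qubit SIC-POVM, the advantage is exponential for every $d\ge3$ (Proposition 1 and Corollary 4). By [3], this range of $d$ cannot be extended.

We claim no novelty for commuting POVMs, where entanglement plays no role.

### A. Outline of this paper

Section II sets up the problem and treats the trine by a direct calculation. Section III shows that entangled circuits must waste a fixed fraction of their measurements, and applies this to the SIC-POVM and to singular POVMs. Section IV treats positive definite POVMs by constructing an adaptive circuit that imitates, and beats, the best non-adaptive one. The longer proofs are in the Appendix.

## II. The trine

### A. Setup

Let $\mathbb M=\{M_x\}_{x\in[m]}$ be a POVM with non-zero elements on a space $\mathcal H$ of finite dimension $h$. Its *probability range* $\mathcal R$ is the set of distributions $x\mapsto\operatorname{tr}(\rho M_x)$. Logarithms are natural.

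We use the model of [5]. A circuit receives one of $|0\rangle,\dots,|d-1\rangle$, applies arbitrary channels, and obtains classical information only from $N$ uses of $\mathbb M$. Its *total error* $\eta$ is the sum over inputs of the probability of a wrong output.

Any state can be prepared conditionally on the input without a measurement [5, Lemma 1]. An adaptive circuit may therefore choose, before each use, any distribution in $\mathcal R$ for each input. A non-adaptive circuit is a list of arbitrary states $\rho_i$ on $N$ copies of $\mathcal H$, which we call *sites*. If $P_i$ is the distribution of the outcome string on input $i$, the best decoder gives

$$\eta=\sum_{\mathbf x}\Big(\sum_iP_i(\mathbf x)-\max_iP_i(\mathbf x)\Big).\tag{1}$$

The summand is homogeneous and non-decreasing in the numbers $P_i(\mathbf x)$, and is at least the second largest of them. It cannot increase when inputs are dropped.

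Write $\eta_d^{\rm NA}(N)$ and $\eta_d^{\rm A}(N)$ for the minimal non-adaptive and adaptive errors. The *relative adaptive advantage* and the *rates* are

$$R_d(N)=\frac{\eta_d^{\rm NA}(N)}{\eta_d^{\rm A}(N)},\qquad \kappa_d^{\rm NA/A}=\liminf_{N\to\infty}\eta_d^{\rm NA/A}(N)^{1/N}.$$

These rates agree with those of [5] whenever the limits exist. They are non-decreasing in $d$.

Put $\eta_*=\eta_2^{\rm NA}(1)$. If $\eta_*=1$, the POVM is *trivial* and its outcomes carry no information. If $\eta_*=0$, it measures any qudit perfectly in finitely many uses. We call $\mathbb M$ *non-degenerate* if $0<\eta_*<1$.

We use three known facts.

**(F1)** For all $d\ge2$, $\ \eta_*\le\kappa_d^{\rm A}\le\kappa_d^{\rm NA}\le(\eta_*(2-\eta_*))^{1/4}$ [5, Corollary 14 and Proposition 15].

**(F2)** $\kappa_2^{\rm A}=\kappa_2^{\rm NA}=\min_{P,Q\in\mathcal R}\min_{0\le s\le1}\sum_xP(x)^{1-s}Q(x)^s$ [3].

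**(F3)** For the trine, $\eta_2^{\rm NA}(N)=3^{-N}$, and $\eta_d^{\rm A}(N)=O(3^{-N})$ for each $d$. For the qubit SIC-POVM, $\kappa_2^{\rm NA}=1/2$, and $\eta_d^{\rm A}(N)=O(2^{-N})$ for each $d$ [5].

### B. An exponential advantage

Write $\boldsymbol\sigma=(X,Y,Z)$ for the Pauli matrices. The trine has elements $M_x=\frac13(I+\mathbf n_x\cdot\boldsymbol\sigma)$, where the $\mathbf n_x$ are three unit vectors at $120^\circ$ in the $XZ$ plane.

**Proposition 1.** *For the trine, all $d\ge3$, all $N\ge1$ and all $0<t<1$,*

$$\eta_d^{\rm NA}(N)\ge3^{-N}\Big[(1+2t)^{\frac{d-2}{d-1}}\,(1+\tfrac t2)^2\,(1-t)^{\frac d{d-1}}\Big]^{N/4}.\tag{2}$$

*In particular, $\eta_d^{\rm NA}(N)\ge(1.008/3)^N$, and so $R_d(N)=\Omega(1.008^N)$.*

*Proof.* Fix a circuit, two inputs $i\ne j$ and a set $T$ of sites. Given the outcomes $\mathbf x_T$ on $T$, the conditional states of the other sites form a two-input circuit. Its error is at least $3^{-(N-|T|)}$ by (F3). Also, no string $\mathbf x_T$ has probability above $(2/3)^{|T|}$. Hence

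$$\eta\ge3^{-(N-|T|)}\sum_{\mathbf x_T}\min\{P_i(\mathbf x_T),P_j(\mathbf x_T)\}\ge3^{-(N-|T|)}\operatorname{tr}\big[(\rho_i\otimes\rho_j)K^{\otimes T}\big],$$

where

$$K=\tfrac32\sum_xM_x\otimes M_x=\tfrac12I+\tfrac14(X\otimes X+Z\otimes Z)$$

acts on the two copies of a site.

Average over $T$, including each site independently with probability $t$. With $L=(1-t)I+3tK$, Jensen's inequality gives

$$3^N\eta\ge\operatorname{tr}\big[(\rho_i\otimes\rho_j)L^{\otimes N}\big]\ge\exp\sum_{l=1}^N\operatorname{tr}\big[(\rho_{i,l}\otimes\rho_{j,l})\log L\big].\tag{3}$$

Here $\rho_{i,l}$ is the marginal of $\rho_i$ at site $l$.

The operator $L$ is diagonal in the Bell basis, with eigenvalues $1+2t$, $1+t/2$ (twice) and $1-t$. Denote their logarithms by $A$, $B$ and $C$. Then

$$\log L=\frac{A+2B+C}4I+\frac{A-C}4(X\otimes X+Z\otimes Z)+\frac{2B-A-C}4Y\otimes Y.$$

The three Pauli coefficients $\beta_1,\beta_2,\beta_3$ lie in $[0,(A-C)/4]$, since $A+C\le2B\le2A$. Any $d$ Bloch vectors $\mathbf r_i$ therefore satisfy

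$$\sum_{i\ne j}\sum_{a=1}^3\beta_ar_{ia}r_{ja}\ge-\sum_i\sum_{a=1}^3\beta_ar_{ia}^2\ge-\frac{d(A-C)}4.$$

Averaging the logarithm of (3) over the $d(d-1)$ ordered pairs gives (2).

For $d=3$ and $t=1/8$, the square of the bracket in (2) is $143238515/134217728>1.008^8$. The same bound holds for larger $d$ by monotonicity, and (F3) gives the claim about $R_d$. ∎

Taking $t=1/2$ gives $\lim_{d\to\infty}\kappa_d^{\rm NA}\ge\sqrt5/6>0.372$, against an adaptive rate of $1/3$.

## III. General measurements

### A. Stable states

In a product code with many inputs, several inputs must use nearly the same state at many sites, and those measurements are wasted. The marginals of entangled states have the same property. However, a few outcomes may change the conditional states of all the other sites, as happens for a GHZ state. We show that every state has a substantial component in which this cannot happen.

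Let $0<t\le\gamma<1$. A state $\rho$ on $N$ sites is **$(\gamma,t)$-stable** if there are a set $B$ of sites, a state $\sigma$ on $B$, and single-site *nominal states* $\tau_1,\dots,\tau_N$ with two properties.

**(S1)** $|B|\ge(1-\gamma)N$, and the marginal of $\rho$ on $B$ satisfies $\rho_B\ge e^{-\gamma tN}\sigma$.

**(S2)** Let $T\subseteq B$ with $|T|\le tN$. Condition $\sigma$ on any measurement outcome on $T$ that has probability at least $e^{-tN}$. Then the marginal at $l$ is within $\gamma$ of $\tau_l$ in trace norm, for all but at most $\gamma N$ sites $l\in B\setminus T$.

The cost in (S1) has exponent $\gamma t$, much smaller than the exponent $t$ tolerated in (S2).

**Lemma 2.** *Given $h$, $\gamma\in(0,1)$ and an integer $J\ge1$, there are scales $0<t_1<\dots<t_J\le\gamma$ with the following property. For all sufficiently large $N$, every state on $N$ sites is $(\gamma,t_j)$-stable for all but at most $2h/\gamma^3$ values of $j$.*

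*Proof.* See Appendix 1. ∎

The proof combines an energy increment, in the spirit of correlation rounding [9, 10], with a sampling argument of the kind used in [11, 12]. Unlike correlation rounding, it must control exponentially unlikely outcomes, since these are the ones that cause errors.

Suppose a set $W$ of at most $tN$ sites has been measured, and that the outcomes on $W\cap B$ have probability at least $e^{-tN}$ in $\sigma$. Call a site $l$ *regular* if it lies in $B\setminus W$ and the conditional marginal of $\sigma$ there is within $\gamma$ of $\tau_l$. By (S1) and (S2), at most $3\gamma N$ sites are irregular.

### B. Wasted measurements

Define the *overlap* of distributions $P_1,\dots,P_k$ to be $\sum_x\min_iP_i(x)$.

**Proposition 3.** *Let $2\le k\le d$. Suppose every list of $d$ members of $\mathcal R$ contains $k$ whose overlap is at least $\omega$, where $\omega>\kappa_k^{\rm NA}>0$. Then $\kappa_d^{\rm NA}>\kappa_k^{\rm NA}$.*

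*Proof.* See Appendix 2. ∎

The set $\mathcal R$ can be covered by finitely many sets of small diameter. So for fixed $k$, the pigeonhole principle lets us take $\omega$ arbitrarily close to $1$ by making $d$ large. Together with (F1), this shows that for every non-degenerate POVM

$$\text{for each }k\ge2\text{ there is a }d\text{ with }\kappa_d^{\rm NA}>\kappa_k^{\rm NA}.\tag{4}$$

Thus the non-adaptive rate never stops getting worse, however much entanglement is used.

### C. Further examples

#### 1. The qubit SIC-POVM

After a rotation, the elements are $M_x=\frac14(I+\mathbf n_x\cdot\boldsymbol\sigma)$, where $\mathbf n_x=(\pm1,\pm1,\pm1)/\sqrt3$ with an even number of minus signs.

**Corollary 4.** *For the qubit SIC-POVM, $\kappa_3^{\rm NA}>1/2$. Hence there is an $\alpha>0$ such that, for each $d\ge3$, $R_d(N)\ge e^{\alpha N}$ for all sufficiently large $N$.*

*Proof.* Consider two states whose Bloch vectors differ by $\mathbf v$. Since $\sum_x(\mathbf n_x\cdot\mathbf v)^2=\frac43|\mathbf v|^2$, the Cauchy–Schwarz inequality shows that their overlap is

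$$1-\frac18\sum_x|\mathbf n_x\cdot\mathbf v|\ \ge\ 1-\frac{|\mathbf v|}{2\sqrt3}.$$

Equality requires the four numbers $|\mathbf n_x\cdot\mathbf v|$ to be equal, which forces $\mathbf v$ to lie along a coordinate axis.

For three states, the squared lengths of the three differences sum to at most $9$. If all three overlaps were at most $1/2$, each difference would therefore have length exactly $\sqrt3$ and lie along an axis. Three such vectors cannot sum to zero, so some overlap exceeds $1/2$.

By compactness, the largest of the three overlaps is bounded below by some $\omega>1/2$. Now apply Proposition 3 with $k=2$ and $d=3$, and use (F3). ∎

#### 2. POVMs with singular elements

Adaptive circuits can avoid (4) by excluding candidates one at a time, as in the circuits of [5] for the trine and the SIC-POVM.

**Theorem 5.** *Let $\mathbb M$ be non-degenerate with every element singular, as is the case for a non-degenerate rank-one POVM. Then $\kappa_d^{\rm A}=\kappa_m^{\rm A}$ for all $d\ge m$, and there is a $d_0$ such that $\kappa_d^{\rm A}<\kappa_{d_0}^{\rm NA}\le\kappa_d^{\rm NA}$ for all $d\ge d_0$.*

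*Proof.* While more than $m$ candidates remain, assign a different candidate to each outcome $x$, and let that candidate prepare a state in the kernel of $M_x$. Whichever outcome occurs, one candidate is excluded with certainty.

After $d-m$ uses, run the optimal circuit for the $m$ survivors. This gives $\eta_d^{\rm A}(N)\le d\,\eta_m^{\rm A}(N-d+m)$. Hence $\kappa_d^{\rm A}=\kappa_m^{\rm A}\le\kappa_m^{\rm NA}$, and (4) with $k=m$ completes the proof. ∎

## IV. Noisy measurements

When every element is positive definite, no candidate can ever be excluded. We know neither rate in general, but we can still compare them.

**Theorem 6.** *Let $\mathbb M$ be a non-trivial POVM with positive definite elements. There are $\alpha>0$ and $d_0$ such that, for each $d\ge d_0$,*

$$R_d(N)\ge e^{\alpha N}\qquad\text{for all sufficiently large }N.$$

*Proof.* See Appendix 5, which uses the two lemmas below. ∎

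These POVMs form a dense open set among the $m$-outcome POVMs on $\mathcal H$. They include every non-trivial POVM preceded by any amount of depolarising noise short of complete depolarisation.

Fix $\mu\in(0,1/e]$ with $M_x\ge\mu I$ for all $x$, and put

$$\Lambda=\log\frac1\mu\ge1,\qquad \xi=-\log\kappa_2^{\rm NA},\qquad E=\lim_{d\to\infty}\big(-\log\kappa_d^{\rm NA}\big).$$

Every string has probability at least $\mu^N$, so $\mathbb M$ is non-degenerate and $\xi\le\Lambda$. By (F1) and (4), $0<E<\xi$. We will show that adaptive circuits beat the exponent $E$ by a margin independent of the number of inputs.

### A. Block strategies

A *block strategy* for $k$ inputs proceeds in rounds. In each round it chooses a length $\lambda$ and distributions $P_1,\dots,P_k\in\mathcal R$, depending on earlier rounds. It then receives an arbitrary distribution $V$ on $[m]$ as a reply. The *cost* $c_i$ of input $i$, initially zero, increases by $\lambda D(V\|P_i)$, where $D$ is the relative entropy. Note that $0\le D(V\|P_i)\le\Lambda$.

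**Lemma 7.** *Suppose a block strategy always plays rounds of length at least $1/2$ and total length $N$, and always ends with at most one cost below $\Gamma$. Then*

$$\limsup_{N'\to\infty}\eta_k^{\rm A}(N')^{1/N'}\le e^{-\Gamma/N}.$$

*Proof.* See Appendix 3. ∎

### B. Improving a single measurement

Let $w$ be a probability vector on the inputs. Let $\mathbf P=(P_i)$ be a list of vectors, each with entries at least $\mu$ and sum at most $1$. Define

$$G_w(\mathbf P)=-\log\sum_x\prod_iP_i(x)^{w_i},\qquad H(w)=\max_{P_i\in\mathcal R}G_w(\mathbf P).$$

The *tilted distribution* is $V_w(x)=e^{G_w(\mathbf P)}\prod_iP_i(x)^{w_i}$. Hölder's inequality gives $G_w\ge0$, so $V_w(x)\ge\mu$. For every outcome $x$ and every distribution $V$,

$$\sum_iw_i\log\frac{V_w(x)}{P_i(x)}=G_w(\mathbf P),\qquad\sum_iw_iD(V\|P_i)=G_w(\mathbf P)+D(V\|V_w).\tag{5}$$

Put $\Delta=\xi-E$ and $\epsilon=\min\{E/4,\ \Delta/(8\Lambda^2)\}$. Call an index *heavy* if $w_i>\epsilon$ or if it is the first index of largest weight, and *light* otherwise. There are between $1$ and $1/\epsilon$ heavy indices.

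**Lemma 8.** *For each $\theta\in(0,1]$ there is a $g>0$, independent of the number of inputs, with the following property. Let $P_i\in\mathcal R$. Suppose a set $C$ contains all heavy indices and at least a fraction $\theta$ of the light weight, and that $|\log P_i(x)-\log P_j(x)|\le\epsilon$ for all $i,j\in C$ and all $x$. Then*

$$G_w(\mathbf P)\le E-2g\qquad\text{or}\qquad H(w)\ge E+g.$$

*Proof.* See Appendix 4. ∎

### C. Imitating a non-adaptive circuit

Our adaptive strategy keeps a fictitious record of outcomes of a near-optimal non-adaptive circuit, computed classically. It then makes its real costs track the costs of that record. The tracking is a version of Blackwell's approachability method [13], and it supplies a weight vector $w$ at each step.

Ramsey's theorem [14], used as in classical zero-rate bounds [15], and Lemma 2 together provide a site to which Lemma 8 applies. Then either a real measurement earns more than the average exponent $E$, or a fictitious one earns less and is not worth imitating. The strategy gains in both cases, and keeps doing so for a fixed fraction of the $N$ steps.

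## V. Discussion

For a fixed device, adaptivity changes the exponential rate at which the error in measuring a qudit decays. This is the generic behaviour, and entanglement between the measured systems does not remove it. Equivalently, feed-forward saves a fixed fraction of the measurements needed to reach a very small error.

The results have several limits. Apart from Proposition 1, our constants are very small, and the thresholds $d_0$ are not intended to be practical. Theorem 5 concerns rates defined by a lower limit. It gives an exponential advantage for infinitely many $N$, and for all large $N$ whenever the adaptive limit exists. As in [5], gates are assumed to be noiseless.

We have not determined the non-adaptive rate of the trine or the SIC-POVM for any $d\ge3$. POVMs with both singular and positive definite elements satisfy (4), but neither theorem covers them. We expect the separation to hold for every non-degenerate POVM.

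## Appendix: Proofs

### 1. Lemma 2 – Every state is stable at most scales

Put

$$\delta=\min\Big\{\frac\gamma{3J+3},\ \frac{\gamma^3}{28h}\Big\},\qquad t_{J+1}=\frac{\delta^4}2,\qquad t_j=\frac\gamma4\,t_{j+1}.$$

A *reduction of order $j$* of $\rho$ is a set $B$ of sites with a state $\sigma$ on $B$ such that

$$|B|\ge(1-3j\delta)N,\qquad\rho_B\ge e^{-\gamma t_jN/2}\sigma.$$

Its *purity* is $N^{-1}\sum_{l\in B}\operatorname{tr}\sigma_l^2$. Let $\Pi_j$ be the largest purity of a reduction of order $j$, which exists by compactness.

Since $0\le\Pi_1\le\dots\le\Pi_{J+1}\le1$, all but at most $2h/\gamma^3$ indices $j\le J$ satisfy

$$\Pi_{j+1}-\Pi_j\le\gamma^3/(2h).\tag{6}$$

We prove stability for each such $j$.

*Sampling.* Let $(B,\sigma)$ attain $\Pi_j$. Take $\tau_l=\sigma_l$ for $l\in B$, and choose $\tau_l$ arbitrarily elsewhere. Consider measuring each site $l\in B$ with the POVM $\{\tau_l,I-\tau_l\}$. For $S\subseteq B$, let $Y_S$ count the sites in $S$ that give the first outcome. Since $\mathbb EY_B=N\Pi_j$ and $Y_B\le N$,

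$$\Pr[Y_B\ge(\Pi_j-\delta)N]\ge\delta.$$

Form $S$ by including each site of $B$ independently with probability $\delta$. For each fixed string of outcomes, Hoeffding's inequality [16] bounds the probability over $S$ of the event

$$\mathcal E=\{|Y_S-\delta Y_B|>\delta^2N\}$$

by $2e^{-2\delta^4N}$. By Markov's inequality, for large $N$ we can fix an $S$ with $|S|\le2\delta N$ for which $\mathcal E$ has probability at most $e^{-\delta^4N}$ in $\sigma$.

The event $\mathcal G=\{Y_S\ge\delta(\Pi_j-2\delta)N\}$ involves only $S$, and has probability at least $\delta-e^{-\delta^4N}\ge\delta/2$. Let $\sigma'$ be the state on $B'=B\setminus S$ conditional on $\mathcal G$. Then $\sigma_{B'}\ge(\delta/2)\sigma'$, so $(B',\sigma')$ satisfies (S1) with $t=t_j$ for large $N$.

*Further conditioning.* Let $T\subseteq B'$ with $|T|\le t_jN\le\delta N$. Condition $\sigma'$ on an outcome on $T$ of probability at least $e^{-t_jN}$, and call the resulting state $\sigma''$, on $B''=B'\setminus T$. Then

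$$\sigma'_{B''}\ge e^{-t_jN}\sigma''.\tag{7}$$

Since $(1+\gamma)t_j\le\gamma t_{j+1}/2$, the pair $(B'',\sigma'')$ is a reduction of order $j+1$.

If $\mathcal G$ occurs and $\mathcal E$ does not, then $Y_B\ge(\Pi_j-3\delta)N$, and so $Y_{B''}\ge(\Pi_j-6\delta)N$. The last inequality therefore fails with probability at most $(2/\delta)e^{-\delta^4N}$ in $\sigma'$. By (7), it fails with probability at most $(2/\delta)e^{-\delta^4N/2}\le\delta$ in $\sigma''$. Taking the expectation of $Y_{B''}$ in $\sigma''$ gives

$$\sum_{l\in B''}\operatorname{tr}(\tau_l\sigma''_l)\ge(\Pi_j-7\delta)N.$$

Expanding the Hilbert–Schmidt norm and using (6),

$$\sum_{l\in B''}\|\sigma''_l-\tau_l\|_2^2\le\big(\Pi_{j+1}+\Pi_j-2(\Pi_j-7\delta)\big)N\le\frac{\gamma^3N}h.$$

Since $\|\cdot\|_1^2\le h\|\cdot\|_2^2$, at most $\gamma N$ sites have $\|\sigma''_l-\tau_l\|_1>\gamma$. This is (S2) for $(B',\sigma')$. ∎

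### 2. Proposition 3 – Overlap forces a worse rate

Write $\kappa=\kappa_k^{\rm NA}$. Choose $\omega'\in(\kappa,\omega)$, and then $\zeta\in(0,1/e)$ with $m\zeta\le(\omega-\omega')/2$. Finally, choose $\gamma>0$ so small that

$$k\gamma\le\frac{\omega-\omega'}2,\qquad3k\gamma<\binom dk^{-1},\qquad\omega'':=\omega'\zeta^{2\gamma}>\kappa.$$

Apply Lemma 2 with $J>2hd/\gamma^3$. For large $N$, all $d$ states of an optimal non-adaptive circuit are then stable at a common scale $t\ge t_1$. Denote their data by $B_i$, $\sigma_i$ and $\tau_{i,l}$.

By the hypothesis and the pigeonhole principle, some $k$ inputs have nominal distributions with overlap at least $\omega$ at $N/\binom dk$ or more sites. Keep only these inputs, and call these sites *close*.

We build a tree of partial outcome strings, of depth $n=\lfloor tN/\log(1/\zeta)\rfloor$. At each node, choose a close site that is regular for all $k$ inputs. Let $q(x)$ be the smallest, over the $k$ states $\sigma_i$, of the conditional probability of outcome $x$ at this site. The children of the node are the outcomes with $q(x)\ge\zeta$.

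Every node has probability at least $\zeta^n\ge e^{-tN}$ in each $\sigma_i$. So at most $3k\gamma N$ sites are irregular for one of the inputs, and the required site always exists. At each node, the values $q(x)$ of the children sum to at least $\omega-k\gamma-m\zeta\ge\omega'$.

The leaves are disjoint events. By (S1), each has probability at least $e^{-\gamma tN}\prod q$ in every $\rho_i$, where the product runs along the path to the leaf. Given a leaf, the conditional states of the $\rho_i$ form a non-adaptive circuit with $k$ inputs on $N-n$ sites. From (1),

$$\eta_d^{\rm NA}(N)\ge e^{-\gamma tN}(\omega')^n\,\eta_k^{\rm NA}(N-n)\ge(\omega'')^n\,\eta_k^{\rm NA}(N-n).$$

Therefore $\kappa_d^{\rm NA}\ge\kappa\,(\omega''/\kappa)^{t_1/\log(1/\zeta)}>\kappa$. ∎

### 3. Lemma 7 – From block strategies to circuits

Put $L=N'/N$. Implement a round of length $\lambda$ by $\lfloor\lambda L\rfloor$ uses of $\mathbb M$, in each of which input $i$ prepares a state with distribution $P_i$. Take the reply $V$ to be the empirical distribution of these outcomes. At the end, output an index of least cost.

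The probability that $n$ independent samples from $P$ have empirical distribution $V$ is at most $e^{-nD(V\|P)}$ [17]. There are at most $2N$ rounds. A given sequence of replies therefore has probability at most $e^{-Lc_i+2N\Lambda}$ on input $i$. If it is decoded wrongly on that input, then $c_i\ge\Gamma$.

There are at most $(N'+1)^{2mN}$ sequences of replies, so

$$\eta_k^{\rm A}(N')\le k\,(N'+1)^{2mN}e^{2N\Lambda}\,e^{-N'\Gamma/N}.$$

Let $N'\to\infty$ with $N$ fixed. ∎

### 4. Lemma 8 – An exchange argument

Put

$$u_0=\min\Big\{\frac\Delta{4\xi},\ \frac{\theta E}{2\Lambda},\ \epsilon\Big\},\qquad g=\min\Big\{\frac E8,\ \frac{u_0\Delta}{24}\Big\}.$$

Write $G=G_w(\mathbf P)$. Since $H(w)\ge G$, we may assume that $E-2g<G<E+g$.

Let $\ell$ be the total light weight. Taking $V=P_j$ in (5), with $j$ heavy, gives $G\le\epsilon+\Lambda\ell$. Hence $\ell\ge E/(2\Lambda)$.

Now put $D_i=D(V_w\|P_i)$, so that $\sum_iw_iD_i=G\le E+\Delta/4$. By Markov's inequality, the set $A=\{i:D_i\le E+\Delta/2\}$ has weight at least $\Delta/(4\xi)$. There are two cases.

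- If $A$ contains no heavy index, all of this weight is light.
- If $A$ contains a heavy index, every $i\in C$ has $D_i\le E+\Delta/2+\epsilon$, and $C$ has light weight at least $\theta E/(2\Lambda)$.

In both cases, the light indices with $D_i\le\xi-\Delta/4$ have weight at least $u_0$. Adding them one at a time, we obtain a set $F$ of them with weight $u\in[u_0,2\epsilon]$.

Let $P,Q,s$ attain the minimum in (F2). By (5),

$$(1-s)D(V_w\|P)+sD(V_w\|Q)\ge\xi.$$

So some $P^*\in\mathcal R$ has $D(V_w\|P^*)\ge\xi$.

Replace $P_i$ by $P^*$ for each $i\in F$. The new value of $G_w$ is

$$G-\log\sum_xV_w(x)e^{\phi(x)},\qquad\phi=\sum_{i\in F}w_i\log\frac{P^*}{P_i}.$$

Here $|\phi|\le u\Lambda$, and the mean of $\phi$ under $V_w$ is at most $-u\Delta/4$. By Hoeffding's lemma [16],

$$H(w)\ge G+\frac{u\Delta}4-\frac{u^2\Lambda^2}2\ge G+\frac{u_0\Delta}8\ge E+g.\qquad∎$$

### 5. Theorem 6 – Exponential advantage for positive definite POVMs

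**Constants.** Partition the states on $\mathcal H$ into finitely many *cells*, say $n_c$ of them, each of trace-norm diameter at most $\epsilon\mu/2$. Put

$$r=\lfloor1/\epsilon\rfloor+1,\qquad\theta=\binom{rn_c}r^{-1}.$$

Let $g$ be the constant given by Lemma 8 for the fraction $\theta/4$, and put

$$\gamma=\min\Big\{\frac{\epsilon\mu}4,\ \frac\theta{6r},\ \frac{g\theta}{10\Lambda}\Big\}.$$

Take the scales of Lemma 2 with $J=\lceil4h/\gamma^3\rceil$. All of these constants depend only on $\mathbb M$. We will show that, for every $k\ge r$,

$$\limsup_{N\to\infty}\eta_k^{\rm A}(N)^{1/N}\le e^{-E-\alpha_0},\qquad\alpha_0=\frac{gt_1}{3\Lambda}.\tag{8}$$

This proves the theorem. Indeed, choose $d_0\ge r$ with $-\log\kappa_{d_0}^{\rm NA}<E+\alpha_0/2$, and take $\alpha=\alpha_0/3$.

**The circuit to be imitated.** Fix $k$, and take $d$ large in terms of $k$, $r$ and $n_c$. Since $-\log\kappa_d^{\rm NA}\ge E$, there are arbitrarily large $N$ admitting a non-adaptive circuit with $d$ inputs and error $\eta\le e^{-EN+o(N)}$. Asymptotic notation below refers to these $N$, with $k$ and $d$ fixed.

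By Lemma 2 and double counting, at least half of the $d$ states are stable at one common scale $t\ge t_1$. Call a set of $r$ such inputs *good* if there are at least $\theta N$ sites at which their nominal states share a cell.

Among any $rn_c$ inputs, some $r$ share a cell at each site. So any $rn_c$ inputs contain a good set. By Ramsey's theorem for $r$-element sets [14], if $d$ is large enough there are $k$ inputs all of whose $r$-element subsets are good. Keep only these, with states $\rho_i$, distributions $P_i$ and stability data $B_i,\sigma_i,\tau_{i,l}$.

**Fictitious steps.** For a partial string $\mathbf x_W$, let $e(\mathbf x_W)$ be the sum, over its completions $\mathbf x$, of the second largest of the numbers $P_i(\mathbf x)$. By (1), the empty string has $e\le\eta$.

A *fictitious step* chooses a site $l\notin W$ and a distribution $V'$ with entries at least $\mu$. It appends to the record an outcome $x$ at $l$ such that

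$$e(\mathbf x_Wx)\le V'(x)\,e(\mathbf x_W).$$

Such an outcome exists because both sides sum over $x$ to $e(\mathbf x_W)$. The step uses no measurement. It increases the *fictitious cost* $f_i$, initially zero, by

$$\log\frac{V'(x)}{P_i(x|\mathbf x_W)}\in[-\Lambda,\Lambda].$$

When all $N$ sites have been filled, the second largest $P_i(\mathbf x)$ is at most $\eta\prod V'(x)$, where the product runs over the steps. Hence, at the end,

$$f_i\ge EN-o(N)\quad\text{for all but at most one }i.\tag{9}$$

**Tracking.** For $z\in\mathbb R^k$, define

$$\Psi(z)=\sqrt N\log\sum_ie^{z_i/\sqrt N},\qquad w_i(z)=\frac{e^{z_i/\sqrt N}}{\sum_je^{z_j/\sqrt N}}.$$

Then $\max_iz_i\le\Psi(z)\le\max_iz_i+\sqrt N\log k$. If every $|y_i|\le4\Lambda$, Hoeffding's lemma gives

$$\Psi(z+y)\le\Psi(z)+\sum_iw_i(z)y_i+\frac{8\Lambda^2}{\sqrt N}.\tag{10}$$

**First phase.** This phase has $n=\lfloor tN/\Lambda\rfloor$ steps, each of which is either a real round or a fictitious step. Throughout it, $|W|\le tN$, and the part of the record in $B_i$ has probability at least $\mu^n\ge e^{-tN}$ in $\sigma_i$. So at most $3\gamma N$ sites are irregular for each input.

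For a site $l\notin W$, define a list $\tilde{\mathbf P}^{(l)}$ as follows.

- If $l\in B_i$, then $\tilde P_i^{(l)}$ is the outcome distribution at $l$ in $\sigma_i$, conditional on $\mathbf x_{W\cap B_i}$.
- If $l\notin B_i$, then $\tilde P_i^{(l)}=(\mu,\dots,\mu)$.

Let $\tilde f_i$ be defined like $f_i$, with $\tilde P_i^{(l)}(x)$ in place of $P_i(x|\mathbf x_W)$. By $M_x\ge\mu I$ and (S1), the product of the numbers $\tilde P_i^{(l)}(x)$ along the record is at most $e^{\gamma tN}P_i(\mathbf x_W)$. Therefore

$$f_i\le\tilde f_i+\gamma tN.\tag{11}$$

*Claim. At any time in this phase, and for any $w$, either $H(w)\ge E+g$ or some site $l\notin W$ has $G_w(\tilde{\mathbf P}^{(l)})\le E-g$.*

To prove the claim, define a set $C_l$ for each site. Suppose all heavy indices are regular at $l$ and have their nominal states in one cell. Then $C_l$ consists of all indices that are regular at $l$ and have their nominal state in that cell. Otherwise $C_l$ is empty.

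For any index $j$, the heavy indices together with $j$ lie in a good set. So $j\in C_l$ for at least $(\theta-3r\gamma)N\ge\theta N/2$ sites. Average over $j$ with the normalised light weights, or take a heavy $j$ if the light weight is zero. We find at least $\theta N/4$ sites where $C_l$ is non-empty and contains at least a fraction $\theta/4$ of the light weight.

Each $B_i$ omits at most $\gamma N$ sites. So the set $\{i:l\notin B_i\}$ has weight above $g/\Lambda$ for at most $\gamma\Lambda N/g<\theta N/4$ sites. We can thus choose a site $l$ of the first kind for which this weight is at most $g/\Lambda$. It lies outside $W$, because it is regular for the heavy indices.

For indices in $C_l$, the conditional states at $l$ differ by at most $\epsilon\mu/2+2\gamma\le\epsilon\mu$ in trace norm. Their log-probabilities therefore differ by at most $\epsilon$. Replace each vector $(\mu,\dots,\mu)$ in $\tilde{\mathbf P}^{(l)}$ by any member of $\mathcal R$. This lowers $G_w$ by at most $g$. Lemma 8 applies to the new list, and the claim follows.

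At each step of the first phase, put $w=w(\tilde f-c)$ and act as follows.

- If $H(w)\ge E+g$, play a real round of length $1$ with distributions attaining $H(w)$.
- Otherwise, make a fictitious step at the site given by the claim, with $V'$ the tilted distribution of $\tilde{\mathbf P}^{(l)}$.

By (5), the $w$-average of the increment of $\tilde f-c$ is at most $-(E+g)$ in the first case, whatever the reply. It is at most $E-g$ in the second case.

Suppose the phase contains $a$ real rounds and $b$ fictitious steps, so that $a+b=n$. By (10) and (11), it ends with

$$\max_i(f_i-c_i)\le(b-a)E-gn+\gamma tN+O(\sqrt N).\tag{12}$$

**Second phase.** There remain $N-b$ sites to fill and a length $N-a$ to play. Put

$$\lambda=\frac{N-a}{N-b},\qquad\text{so that}\qquad|\lambda-1|\le\frac{2n}N\le\frac12.$$

Since $|f_i|\le\Lambda n$ at this point, replacing $f_i$ by $\lambda f_i$ in (12) adds at most $2\Lambda n^2/N$ to the right-hand side.

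We now follow the conditional states of the non-adaptive circuit one site at a time, as in [3]. For each remaining site, put $w=w(\lambda f-c)$, and let $\mathbf P'$ be the list of conditional distributions $P_i(\cdot|\mathbf x_W)\in\mathcal R$ at that site. Make a fictitious step with the tilted distribution of $\mathbf P'$, and play a real round of length $\lambda$ with the same list $\mathbf P'$.

By (5), the $w$-average of the combined increment of $\lambda f-c$ is

$$\lambda G_w(\mathbf P')-\lambda\sum_iw_iD(V\|P'_i)\le0.$$

By (10), the second phase therefore increases $\max_i(\lambda f_i-c_i)$ by at most $O(\sqrt N)$. The real rounds of the two phases have total length $a+\lambda(N-b)=N$.

**Final costs.** Combining these bounds with (9), all but at most one input satisfy

$$c_i\ge\lambda EN-(b-a)E+gn-\gamma tN-\frac{2\Lambda n^2}N-o(N).$$

Now

$$\lambda N-(b-a)=N+\frac{(b-a)b}{N-b}\ge N-\frac{2n^2}N.$$

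Using also $E\le\Lambda$, $\ n=\lfloor tN/\Lambda\rfloor$ and $t\le\gamma$, we obtain

$$c_i\ge EN+(g-5\gamma\Lambda)n-o(N)\ge EN+\frac{gn}2-o(N).$$

The error terms are uniform in the replies. For a sufficiently large $N$, the right-hand side is at least $(E+\alpha_0)N$. Lemma 7 now gives (8). ∎
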